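# The stable moduli space of Riemann surfaces and the maximum principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Madsen and Weiss proved that the Madsen–Tillmann map $\mathbb Z\times B\Gamma_\infty^+\to\Omega^\infty\mathbb{CP}^\infty_{-1}$ is a homotopy equivalence. We give a short proof which needs no parametrized surgery and quotes no $h$-principle. The idea is to work only with surfaces whose height function has no local maxima. This condition is local, and it forces the relevant surfaces to be connected. Because subharmonic functions form a convex set, it does not change their moduli spaces.

## 1 Introduction: Result and method

### 1.1 Main result

Write $F_{g,r}$ for a compact connected oriented surface with genus $g$ and $r\ge1$ boundary circles. Let $\mathrm{Diff}(F)$ be the group of diffeomorphisms of $F=F_{g,r}$ fixing a neighborhood of the boundary, and put $\Gamma(F)=\Gamma_{g,r}=\pi_0\mathrm{Diff}(F)$. We use three classical facts.

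**(E)** The components of $\mathrm{Diff}(F)$ are contractible, so $B\mathrm{Diff}(F)\simeq B\Gamma(F)$ [ES].

**(P)** The group $\Gamma_{g,r}$ is perfect for $g\ge3$ [Po].

**(H)** Let $F'$ be a connected oriented surface with nonempty boundary, obtained by gluing a compact surface to some boundary circles of $F=F_{g,r}$. Extension by the identity induces an isomorphism $H_i(\Gamma(F))\to H_i(\Gamma(F'))$ if $g>2i+2$.

Homology always has integer coefficients. Statement (H) is the Harer–Ivanov stability theorem [Har], [Iv]. In this form it follows from [Wa, Theorem 1.1] by attaching pairs of pants and discs one at a time.

Let $\Gamma_{\infty,r}=\operatorname{colim}_g\Gamma_{g,r}$. The plus construction $B\Gamma_\infty^+$ on $B\Gamma_{\infty,r}$ is simply connected by (P), and does not depend on $r$ by (H). Tillmann [Ti] showed that $\mathbb Z\times B\Gamma_\infty^+$ is an infinite loop space.

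Let $U_n^\perp$ be the vector bundle of pairs $(L,z)$, where $L\subset\mathbb R^n$ is an oriented $2$-plane and $z\perp L$. We use the usual model
$$\Omega^\infty\mathbb{CP}^\infty_{-1}=\operatorname{colim}_n\Omega^n\mathrm{Th}(U_n^\perp).$$
Madsen and Tillmann [MT] constructed a map $\alpha_\infty$ to this space and conjectured the following.

**Theorem 1.1.1** (Madsen–Weiss [MW]). *The map $\alpha_\infty\colon\mathbb Z\times B\Gamma_\infty^+\to\Omega^\infty\mathbb{CP}^\infty_{-1}$ is a homotopy equivalence.*

Mumford's conjecture, $H^*(B\Gamma_\infty;\mathbb Q)=\mathbb Q[\kappa_1,\kappa_2,\dots]$, is the effect of this theorem on rational cohomology.

### 1.2 A geometric formulation

Let $W\subset\mathbb R^n$ be a closed oriented surface. Its Pontryagin–Thom collapse sends a point $x$ close to $W$ to $(T_wW,x-w)$, where $w\in W$ is the point nearest to $x$. It sends the complement of a tubular neighborhood to the base point of $\mathrm{Th}(U_n^\perp)$. Cap off the universal $F_{g,1}$-bundle with a trivial disc bundle and collapse fiberwise. This gives
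$$\alpha_g\colon B\Gamma_{g,1}\longrightarrow\Omega^\infty\mathbb{CP}^\infty_{-1}.$$
Let $[F_g]$ be the component containing the image. We shall prove:

**Theorem 1.2.1.**

(i) *The class $\tau=[F_{g+1}]-[F_g]$ does not depend on $g$, and $\pi_0\Omega^\infty\mathbb{CP}^\infty_{-1}$ is infinite cyclic with generator $\tau$.*

(ii) *As a map to the component $[F_g]$, the map $\alpha_g$ induces an isomorphism on $H_i$ if $g>2i+2$.*

The map $\alpha_\infty$ is assembled from these collapse maps. (In [MT] the collapse is taken relative to the boundary. Capping the boundary changes it only by a translation.) Thus $\alpha_\infty$ takes $\{m\}\times B\Gamma_\infty^+$ to the component $m\tau$, and its restriction to $\{m\}\times B\Gamma_{g,1}$ is homotopic to a translate of $\alpha_g$. We need nothing else about it.

Theorem 1.2.1 and (H) therefore show that $\alpha_\infty$ is a homology equivalence. The components of its source are simply connected. Those of its target have abelian fundamental groups and vanishing $H_1$, so they are simply connected too. Whitehead's theorem now gives theorem 1.1.1.

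### 1.3 Outline of proof

Call a smooth function *admissible* if, at each critical point, its Hessian is positive on at least one tangent vector. This is an open condition on $2$-jets, and it excludes interior local maxima. Degenerate critical points are allowed. A surface in $\mathbb R^n$ is admissible if its height function $x_1$ is.

Let $\mathcal S_k$ be the space of germs along $\{0\}\times\mathbb R^{n-k}$ of admissible surfaces in $\mathbb R^k\times\mathbb R^{n-k}$ which project properly to a neighborhood of $0\in\mathbb R^k$. Collapsing gives a map $c\colon\mathcal S_k\to\Omega^{n-k}T$, where $T$ is a model for $\mathrm{Th}(U_n^\perp)$. Precise definitions are in section 2.

**Theorem 1.3.1.** *For $n\ge3$ and $1\le k\le n$, the map $c\colon\mathcal S_k\to\Omega^{n-k}T$ is a weak equivalence.*

For $k=n$ the proof is a linear homotopy. Section 3 reduces the passage from $k+1$ to $k$ to the invertibility of certain gluing maps. For $k\ge1$ we invert them by an explicit formula in section 4.

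The passage from $k=1$ to $k=0$ involves compact surfaces whose top level is a single circle. If they are admissible, they are connected by the maximum principle. The next theorem, proved in section 5, shows that admissibility has no other effect.

Let $F$ be a compact connected surface with $\partial F=\partial_0\sqcup\partial_1$ and $\partial_1\ne\emptyset$. Let $a<\ell$. Fix a germ along $\partial F$ of a function to $[a,\ell]$ without critical points, equal to $a$ on $\partial_0$ and to $\ell$ on $\partial_1$. Let $\mathcal A(F)$ be the space of admissible functions on $F$ which have this germ and map the interior to $(a,\ell)$.

**Theorem 1.3.2.** *The space $\mathcal A(F)$ is weakly contractible.*

It follows that for $k=0$ the gluing maps are maps between classifying spaces of mapping class groups, to which (H) applies. In section 6 this yields theorem 1.2.1.

The shortest earlier proof known to us is that of Galatius and Randal-Williams [GRW], as presented by Hatcher [Hat]. It consists of a local computation, a sequence of deloopings, a parametrized surgery argument to make surfaces and their level sets connected, and a group completion. The surgery is the hardest part. It has counterparts in [MW, §6] and [GMTW, §6], while the proof in [EGM] rests on the wrinkling theorem. Here the surgery is replaced by theorem 1.3.2, and a single proposition covers both the deloopings and the group completion. One difference goes the other way: [GRW] needs (H) only to pass from $\Gamma_{\infty,1}$ to other mapping class groups, whereas we use it in the last step, as [MW] and [GMTW] do.

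Much of our framework is borrowed. Induction over coordinate directions and the use of germs go back to Gromov [Gr] and McDuff [McD]. The local model, cutting along walls and inverting a bordism by its mirror image are adapted from [Ga] and [GRW]. The use of (H) to produce a homology fibration is due to Tillmann [Ti]; see also [GMTW, §7].

There are precedents for restricting the height function as well. Bödigheimer [Bö] describes moduli spaces by harmonic functions. Perlmutter [Pe] uses parametrized surgery to study Morse height functions with restricted indices. Bianchi [Bi] proves the rational Mumford conjecture by scanning branched covers; see also [DP]. To our knowledge, the new point is that admissibility is compatible with every step of the induction and so removes the connectivity problem.

## 2 Families of surfaces and their collapse maps

### 2.1 Language

Parameter spaces $P$ are compact polyhedra. We specify a space $X$ by giving its sets $X(P)$ of families. Families can always be pulled back along continuous maps and glued along finite covers by subpolyhedra. Hence $m\mapsto X(\Delta^m)$ is a Kan complex, and simplicial maps to it from a triangulated $P$ are the same as families on $P$. All homotopy theory refers to this complex.

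A map with the homotopy lifting property for families is a Kan fibration. Filtered colimits are formed on families. They preserve weak equivalences and fibrations, and commute with homology.

**Definition 2.1.1.** Let $V\subset\mathbb R^k$ be open. A *family of surfaces over $V$* is a subset of $P\times V\times\mathbb R^{n-k}$ which projects properly to $P\times V$, and whose fibers $W_p$, for $p\in P$, are oriented smooth surfaces without boundary, possibly empty. Near each point of this subset the $W_p$ must be oriented graphs, over the tangent plane at that point, of maps whose derivatives of all orders depend continuously on $p$.

For compact $K\subset\mathbb R^k$, a family in $\mathcal S(K)$ is a family of admissible surfaces over a neighborhood of $K$. Two are identified if they agree over a smaller neighborhood. For $K=\{0\}\subset\mathbb R^k$ we write $\mathcal S_k$.

By openness and properness, admissibility need only be checked over $K$ itself.

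If $\phi\colon V'\to V$ is a smooth map of open subsets of $\mathbb R^k$, transverse to the projection $W\to V$, we put
$$\phi^*W=\{(v,y)\mid(\phi(v),y)\in W\}.$$
This is a surface over $V'$. We orient it by pulling back the normal orientation.

### 2.2 The collapse map

Let $T_\varepsilon=U_n^\perp/\{|z|\ge\varepsilon\}$, and let $T$ be the colimit of these spaces as $\varepsilon\to0$. The maps in the system are homotopy equivalences, so $T\simeq\mathrm{Th}(U_n^\perp)$. A family in $\Omega^jT$ is represented by a compactly supported map $P\times\mathbb R^j\to T_\varepsilon$.

Given a family in $\mathcal S(K)$, choose $\varepsilon$ so small that each $x\in K\times\mathbb R^{n-k}$ within distance $\varepsilon$ of $W_p$ has a unique nearest point $w\in W_p$. Send such an $x$ to $(T_wW_p,x-w)$, and all other $x$ to the base point. In the colimit the choice of $\varepsilon$ is irrelevant, so we obtain
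$$c\colon\mathcal S(K)\longrightarrow\mathrm{map}(K,\Omega^{n-k}T).$$
This commutes with restriction in $K$. It also commutes with increasing $n$, by inclusion on the left and suspension on the right. We write $n=\infty$ for the colimit. The construction does not use admissibility.

**Proposition 2.2.1.** *The map $c\colon\mathcal S_n\to T$ is a weak equivalence.*

*Proof.* Let $e_L$ be the component of the first basis vector orthogonal to $L$. To $(L,z)$ associate the paraboloid
$$Q(L,z)=\{\xi-z+|\xi|^2e_L\mid\xi\in L\}.$$
Its height is a strictly convex function of $\xi$ if $e_L\ne0$, and a nonconstant affine function otherwise. So it is admissible. For $|z|\ge\varepsilon$ it avoids a fixed ball about $0$, and for small $z$ its point nearest to $0$ is $-z$. Thus we have a map $Q\colon T\to\mathcal S_n$ with $cQ=\mathrm{id}$.

Now take a family in $\mathcal S_n$. Each member passing close enough to $0$ has, in a fixed ball about $0$, the form $\{\xi-z+v(\xi)\}$. Here $(L,z)$ is its image under $c$, and $v$ is a map from a disc in $L$ to $L^\perp$ with $v(0)=0$ and $dv(0)=0$. Replace $v$ by
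$$v_t(\xi)=(1-t)v(\xi)+t|\xi|^2e_L.$$
By compactness, $|v_t(\xi)|\le C|\xi|^2$ uniformly. Members with $|z|$ bounded away from zero therefore continue to avoid a small ball, and we get a family of germs on $P\times[0,1]$.

The origin lies on such a surface only if $z=0$. If it is a critical point of the height, then $|e_L|=1$. The Hessian there is a convex combination of the original Hessian and $2|\xi|^2$, so it still takes a positive value. We have constructed a natural homotopy from $\mathrm{id}$ to $Qc$. ∎

### 2.3 Walls and shrinking

Fix $k$ with $0\le k<n$, and write points of $\mathbb R^n$ as
$$(x',s,y)\in\mathbb R^k\times\mathbb R\times\mathbb R^{n-k-1}.$$
The height $x_1$ is a coordinate of $x'$ if $k\ge1$, and equals $s$ if $k=0$.

For a compact interval $J=[a,b]$, write $\mathcal S[J]$ or $\mathcal S[a,b]$ for $\mathcal S(\{0\}\times J)$, where $\{0\}\times J\subset\mathbb R^{k+1}$. We allow $a=b$ and then write $\mathcal S[a]$. In particular $\mathcal S[0]=\mathcal S_{k+1}$. The germ of $W$ at $(0,a)$ is denoted by $W_a$.

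**Definition 2.3.1.** A number $a$ is a *wall* of $W$ if $(0,a)$ is a regular value of $(x',s)\colon W\to\mathbb R^{k+1}$. A wall of a family is a common wall of its members.

Points outside the image count as regular values. By properness, being a regular value is an open condition jointly in the value and the parameter.

**Lemma 2.3.2.** *For $J'\subset J$, the restriction $\mathcal S[J]\to\mathcal S[J']$ is a weak equivalence with contractible fibers. This remains true if finitely many given points of $J'$ are required to be walls.*

*Proof.* Take a family in $\mathcal S[J']$ on $D^m$ and a lift on $S^{m-1}$. There is an open interval $J''\supset J'$ such that, for small $x'$ and $s\in J''$, the family is defined and agrees with the lift. Choose an increasing embedding $e\colon\mathbb R\to J''$ which is the identity near $J'$ and satisfies $e(J)\subset J$. Put $e_t=(1-t)\mathrm{id}+te$.

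Pullback along $\mathrm{id}\times e_t$ preserves admissibility, also when $k=0$, because $e_t'>0$. It deforms the given lift, through lifts, to one which extends over $D^m$. This proves all the assertions. ∎

## 3 The fiber of restriction

### 3.1 Completions and gluing

Fix an admissible surface $R$ over $\mathbb R^{k+1}$. We allow $n=\infty$, in which case $R$, like every family, lies in some finite-dimensional subspace.

For an integer $\ell>a$, consider the fiber of $\mathcal S[a,\ell]\to\mathcal S[\ell]$ over $R_\ell$. Let $\mathcal H[a]$ be the colimit of these fibers under extension by $R$. It is contractible by lemma 2.3.2. For $M\in\mathcal S[a]$ with wall $a$, let
$$Y(M)=\operatorname{colim}_\ell Y_\ell(M)$$
be the fiber of $\mathcal H[a]\to\mathcal S[a]$ over $M$. Its points are the *completions* of $M$: surfaces which begin with $M$ and agree with $R$ far to the right.

**Lemma 3.1.1.** *Over the space of germs with wall $a$, the map $\mathcal H[a]\to\mathcal S[a]$ is a fibration.*

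*Proof.* This is isotopy extension. Let $M_{p,t}$ be a family of such germs, with completions $W_p$ of $M_{p,0}$. Choose a small closed ball $D$ about $(0,a)$ which consists of regular values for all $M_{p,t}$, and over which $W_p=M_{p,0}$.

The fibers $M_{p,t}^u$, for $u\in D$, are closed submanifolds of $\mathbb R^{n-k-1}$. If $t'$ is close to $t$, uniformly in $p,t,u$, then $M^u_{p,t'}$ is the graph of a $C^1$-small normal field $\nu$ on $M^u_{p,t}$. Let $\bar y$ be the point of $M^u_{p,t}$ nearest to $y$. Choose bump functions $\rho$, supported inside $D$ and equal to $1$ near its center, and $\chi$, supported near $0$ and equal to $1$ near $0$. For $t'$ close enough to $t$, the map
$$(u,y)\longmapsto\bigl(u,\ y+\rho(u)\chi(|y-\bar y|)\nu(\bar y)\bigr),$$
extended by the identity, is a diffeomorphism taking the germ $M_{p,t}$ to $M_{p,t'}$.

Compose these along a fine subdivision of $[0,1]$ and apply the result to $W_p$. This lifts the homotopy. The lift is admissible because the diffeomorphisms preserve $x_1$. ∎

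**Definition 3.1.2.** A *bordism* is an element $W\in\mathcal S[a,b]$ with walls $a<b$. A *deformation* is a path of bordisms. Taking the union with $W$ defines the *gluing map*
$$\gamma_W\colon Y(W_b)\longrightarrow Y(W_a).$$

By lemma 3.1.1, a deformation gives a map between fibrations over $[0,1]$. Hence the gluing maps at its two ends are isomorphic as arrows in the homotopy category.

The collapse of $R$ is a path $c(R)\colon\mathbb R\to\Omega^{n-k-1}T$. Let $\Pi_\ell$ be the space of paths $[0,\ell]\to\Omega^{n-k-1}T$ from the base point to $c(R)(\ell)$. Extension by $c(R)$ gives weak equivalences $\Pi_\ell\to\Pi_{\ell+1}$. Write $\emptyset$ for the empty germ in $\mathcal S[0]$.

**Proposition 3.1.3.** *Suppose that $c\colon\mathcal S_{k+1}\to\Omega^{n-k-1}T$ is a weak equivalence. If every gluing map is a weak equivalence (respectively, a homology equivalence), then so is*
$$c\colon Y(\emptyset)\longrightarrow\operatorname{colim}_\ell\Pi_\ell.$$

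### 3.2 Finding walls

Let $X$ be $\mathcal S[0,1]$ or $\mathcal H[0]$. Let $X_q$ be the disjoint union, over all sequences $0\le a_0<\dots<a_q\le1$, of the subspaces of $X$ on which all $a_i$ are walls. Omitting walls makes $X_\bullet$ a semi-simplicial space.

**Lemma 3.2.1.** *The map $\|X_\bullet\|\to X$ is a weak equivalence.*

*Proof.* Let $X^w\subset X$ be the simplicial subset of simplices having a wall in $[0,1]$. Over each such simplex, $X_\bullet$ consists of the increasing sequences in a nonempty totally ordered set, and these form a contractible semi-simplicial set. So $\|X_\bullet\|\simeq X^w$.

To compare $X^w$ with $X$, it suffices by simplicial approximation to consider a family $W_p$ on a finite simplicial complex $P$, with a chosen wall on each simplex of a subcomplex $P_0$. We construct a homotopy which keeps the chosen walls, and after which every member has a wall. After a further subdivision every simplex then has a wall, by openness. Triangulating the prisms of $P\times[0,1]$ gives a homotopy of maps $(P,P_0)\to(X,X^w)$ ending in $X^w$, as required.

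Let $m=\dim P$. Choose smooth functions $\beta_0,\dots,\beta_m\colon\mathbb R\to[0,1]$ with disjoint supports in $(0,1)$, such that $\beta_i=1$ on an open interval $J_i$. Let $\delta>0$. By Sard's theorem, for each $p$ and $i$ the map $W_p\to\mathbb R^{k+1}$ has a regular value $(u,a)$ with $|u|<\delta$ and $a\in J_i$. It remains regular for parameters near $p$.

Take the barycentric subdivision of a fine subdivision of $P$. Give each vertex $v$ the color $i(v)$ equal to the dimension of the simplex of which it is the barycenter. If the subdivision is fine enough, we can choose $(u_v,a_v)$, with $|u_v|<\delta$ and $a_v\in J_{i(v)}$, which is a regular value throughout the star of $v$. Using barycentric coordinates $t_v$, put
$$\sigma_p(s)=\sum_v\frac{t_v(p)}{\max_wt_w(p)}\,\beta_{i(v)}(s)\,u_v\ \in\mathbb R^k.$$
The vertices of a simplex have different colors. So $\sigma_p(a_v)=u_v$ whenever $t_v(p)$ is maximal, and the $C^2$-norm of $\sigma_p$ is at most $C\delta$, where $C$ depends only on the $\beta_i$.

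Pull $W_p$ back along the shears $(x',s)\mapsto(x'+t\sigma_p(s),s)$, for $0\le t\le1$. If $\delta$ is small, admissibility and the finitely many chosen walls persist. At $t=1$, the member indexed by $p$ has the wall $a_v$ for any $v$ with $t_v(p)$ maximal. ∎

### 3.3 Proof of proposition 3.1.3

Let $E_\bullet$ and $A_\bullet$ be the semi-simplicial spaces just associated with $\mathcal H[0]$ and $\mathcal S[0,1]$. Define $B_\bullet$ in the same way, but use $\mathcal S[0,a_q]$ in the summand indexed by $a_0<\dots<a_q$. The last face map of $B_\bullet$ includes restriction to $[0,a_{q-1}]$.

By lemma 2.3.2, the restriction $A_\bullet\to B_\bullet$ is a degreewise weak equivalence, and $\mathcal S[0,1]\to\mathcal S[0]$ is a weak equivalence. With lemma 3.2.1 this shows that $\|B_\bullet\|\to\mathcal S[0]$ is a weak equivalence.

Let $\mathcal P$ be the colimit over $\ell$ of the spaces of paths $[0,\ell]\to\Omega^{n-k-1}T$ ending at $c(R)(\ell)$. Like $\mathcal H[0]$, it is contractible. So all horizontal maps in the commutative diagram
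$$\begin{array}{ccccc}
\|E_\bullet\|&\longrightarrow&\mathcal H[0]&\overset{c}{\longrightarrow}&\mathcal P\\
\downarrow&&\downarrow&&\downarrow\\
\|B_\bullet\|&\longrightarrow&\mathcal S[0]&\overset{c}{\longrightarrow}&\Omega^{n-k-1}T
\end{array}$$
are weak equivalences. The right-hand map, evaluation at $0$, is a fibration with fiber $\operatorname{colim}\Pi_\ell$ over the base point.

On each summand, $E_q\to B_q$ is a pullback of the fibration in lemma 3.1.1, with fiber $Y(W_{a_q})$ over $W$. The last face map acts on fibers by gluing on the part of $W$ over $[a_{q-1},a_q]$. The other face maps act as the identity. Lemma A.1 therefore applies.

In the summand $a_0=0$, the fiber of $E_0\to B_0$ over $\emptyset$ is $Y(\emptyset)$. So $Y(\emptyset)$ maps by a weak (respectively, homology) equivalence to the homotopy fiber of the left-hand column. The diagram identifies this map with the one in the proposition. ∎

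## 4 Inverting bordisms

In this section $1\le k<n<\infty$ and $R=\emptyset$.

### 4.1 Straightening

Call a bordism a *cylinder* if it is independent of $s$. The gluing map of a cylinder over $[a,b]$ is a weak equivalence. Indeed, sliding completions to the left gives a homotopy from it to translation by $a-b$, which is an isomorphism.

**Lemma 4.1.1.** *Every bordism over $[a,b]$ can be deformed to one of the form $\mathbb R^k\times N$, where $N\subset\mathbb R\times\mathbb R^{n-k-1}$ is a submanifold, proper over $\mathbb R$, which for some $\eta>0$ is independent of $s$ in each of the regions $s\le a+\eta$ and $s\ge b-\eta$.*

*Proof.* A small translation in $x'$ is a deformation. By Sard's theorem we may therefore assume that $0$ is a regular value of $x'\colon W\to\mathbb R^k$.

Choose a small $\eta$ such that all points within $2\eta$ of $a$ or $b$ are walls. Choose a monotone smooth $\theta\colon\mathbb R\to[a,b]$ which equals $a$ for $s\le a+\eta$, equals $b$ for $s\ge b-\eta$, and is the identity on $[a+2\eta,b-2\eta]$. Put
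$$\phi_t(x',s)=\bigl((1-t)x',\ (1-t)s+t\theta(s)\bigr).$$
The restriction of $\phi_t$ to the segment $\{0\}\times[a,b]$ is transverse to $W\to\mathbb R^{k+1}$. In the middle this holds because $0$ is a regular value of $x'$, and near the ends because only regular values are taken.

Hence, near the segment, $\phi_t^*W$ is a surface on which $x'$ is a submersion. It is admissible since $x_1$ has no critical points, and $a,b$ remain walls. The surface $\phi_1^*W$ has the required form. ∎

### 4.2 A convex fold

**Proposition 4.2.1.** *Every gluing map is a weak equivalence.*

*Proof.* We may take $W=\mathbb R^k\times N$ as in lemma 4.1.1. Choose a smooth $h\colon\mathbb R\to\mathbb R$ such that

- $h(s)=s$ for $s\ge a-1$;
- the only critical point of $h$ is a nondegenerate minimum;
- $h(a')=b$ for some $a'<a$.

For $t\ge0$, pull $W$ back along $(x',s)\mapsto(x',h(s)+t-x_1)$. The result is
$$C_t=\{(x',s,y)\mid(h(s)+t-x_1,\ y)\in N\}.$$
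It is parametrized by $x_2,\dots,x_k$, $s$ and a point $w\in N$, and its height is
$$x_1=h(s)+t-s(w).$$
At a critical point we have $h'(s)=0$, and so the second derivative in the $s$-direction is positive. Thus $C_t$ is admissible, whatever $N$ is.

Near $(0,a')$ and $(0,b)$ we have $h(s)+t-x_1>b-\eta$, so $C_t$ is cylindrical there. For large $t$ this holds along the whole segment $\{0\}\times[a',b]$. Hence $C_0$ is a bordism over $[a',b]$ which can be deformed to a cylinder, and $\gamma_{C_0}$ is a weak equivalence.

The number $a$ is also a wall of $C_0$. It divides $C_0$ into bordisms $C'$ over $[a',a]$ and $C''$ over $[a,b]$, with
$$\gamma_{C_0}=\gamma_{C'}\circ\gamma_{C''}.$$
The bordisms $\{(x',s,y)\mid(s-\lambda x_1,y)\in N\}$, for $0\le\lambda\le1$, have no critical points of $x_1$. They form a deformation from $W$ to $C''$. So $\gamma_W$ has a left inverse in the homotopy category.

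Since $W$ was arbitrary, $\gamma_{C'}$ has a left inverse too. By the displayed factorization it also has a right inverse. Therefore $\gamma_{C'}$ is invertible, and then so are $\gamma_{C''}$ and $\gamma_W$. ∎

*Proof of theorem 1.3.1.* Use downward induction on $k$, starting from proposition 2.2.1. Given the statement for $k+1$, propositions 3.1.3 and 4.2.1 show that $c\colon Y(\emptyset)\to\operatorname{colim}\Pi_\ell$ is a weak equivalence.

Its source is the subspace of $\mathcal S_k$ of germs lying in $s>0$. Its target is the subspace of $\Omega^{n-k}T$ of maps supported in $s\ge0$. Both inclusions are weak equivalences, because translation to the right preserves these subspaces and eventually moves any family into them. ∎

## 5 Application of the maximum principle

### 5.1 Proof of theorem 1.3.2

Say that a function $f$ on $F$ is *adapted* to a Riemannian metric $\mu$ if $\Delta_\mu f>0$ at every critical point of $f$. Here $\Delta_\mu f$ is the trace of the Hessian. This is an open condition on $(f,\mu)$, and it implies admissibility. We need two observations.

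*(a) Every family $f_p$ of admissible functions, with $p\in S^{m-1}$, is adapted to some family of metrics.*

At a given critical point of a given $f_p$, choose a vector on which the Hessian is positive and extend it to a basis. Multiply this vector by a large constant and declare the resulting basis orthonormal. Then the trace is positive. This solves the problem locally on $S^{m-1}\times F$. At a critical point, $\Delta_\mu f=\sum\mu^{ij}\partial_i\partial_jf$ is linear in the dual metric $(\mu^{ij})$. So we may patch the dual metrics with a partition of unity.

*(b) For every metric, some function in $\mathcal A(F)$ is adapted to it.*

Since $F$ is connected and $\partial_1\ne\emptyset$, there is a Morse function with the prescribed germ and range which has no interior local maximum. This is the cancellation of critical points of index $0$ [Mi, Theorem 8.1], applied to the negative of a Morse function. At a minimum the trace is positive. At each saddle, precompose with a diffeomorphism supported nearby which fixes the saddle and stretches the positive direction enough to make the trace positive.

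In particular $\mathcal A(F)$ is nonempty. Now let $f_p$, for $p\in S^{m-1}$, be a family in $\mathcal A(F)$. Choose metrics $\mu_p$ by (a), and extend them over $D^m$ by convexity. For $p$ near $S^{m-1}$, the function $f^0_p=f_{p/|p|}$ is adapted to $\mu_p$. Near any other parameter, (b) supplies an adapted function independent of $p$.

We thus find a finite partition of unity $\{\rho_i\}$ on $D^m$, with $\rho_0=1$ on $S^{m-1}$, and families $f^i_p\in\mathcal A(F)$ adapted to $\mu_p$ for $p\in\operatorname{supp}\rho_i$. By compactness there is $\lambda>0$ such that
$$\Delta_{\mu_p}e^{\lambda f^i_p}=\lambda e^{\lambda f^i_p}\bigl(\Delta_{\mu_p}f^i_p+\lambda|df^i_p|^2\bigr)>0$$
on all of $F$, for all $i$ and all $p\in\operatorname{supp}\rho_i$. This is the classical way of making a function subharmonic. Put
$$\tilde f_p=\frac1\lambda\log\sum_i\rho_i(p)\,e^{\lambda f^i_p}.$$

The weights are constant on $F$, so $e^{\lambda\tilde f_p}$ is strictly subharmonic. Hence $\tilde f_p$ is adapted to $\mu_p$. At each point, $\tilde f_p$ lies between the least and the greatest of the $f^i_p$ that occur in the sum, so it has the prescribed germ and range. It equals $f_p$ for $p\in S^{m-1}$. We have extended the family over $D^m$. ∎

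### 5.2 Completions as moduli spaces

From now on $k=0$ and $n=\infty$, so that $s=x_1$. Let $R\subset\mathbb R^3$ be an infinite chain of tori, invariant under $s\mapsto s+1$. We arrange that all critical points of the height are nondegenerate saddles, that each integer level is a single regular circle, and that the part between consecutive integers has genus one.

**Proposition 5.2.1.** *Let $M\in\mathcal S[a]$ have wall $a$, with $r\ge0$ circles at level $a$. Then*
$$Y_\ell(M)\simeq\coprod_{g\ge0}B\Gamma_{g,r+1}.$$
*The gluing maps and the maps $Y_\ell(M)\to Y_{\ell+1}(M)$ are induced by extending diffeomorphisms by the identity.*

*Proof.* A point of $Y_\ell(M)$ is a compact admissible surface in $[a,\ell]\times\mathbb R^\infty$ with prescribed germs at both ends. On each component the height attains a maximum. This cannot happen in the interior or at level $a$. So each component contains the single circle at level $\ell$, and the surface is connected.

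For $F=F_{g,r+1}$, fix an orientation preserving parametrization of the prescribed germs by the germ of $F$ along $\partial F$. Let $\mathcal E(F)$ be the space of embeddings $F\to[a,\ell]\times\mathbb R^\infty$ which extend it and whose first coordinate lies in $\mathcal A(F)$.

By the classification of surfaces, each point of $Y_\ell(M)$ is the image of such an embedding, for a unique $g$. A family on a simplex is the image of a family of embeddings: contract the simplex and compose nearest point projections between nearby members. Therefore
$$Y_\ell(M)=\coprod_g\mathcal E(F_{g,r+1})/\mathrm{Diff}(F_{g,r+1}),$$
where the actions are free. Gluing lifts to equivariant maps of the embedding spaces. By (E), it remains to show that $\mathcal E(F)$ is contractible.

Take a family in $\mathcal E(F)$ on $S^{m-1}$, where $m\ge0$. Extend its first coordinate over $D^m$ by theorem 1.3.2. Extend the other coordinates, as smooth maps with prescribed germ, by convexity. Choose an embedding $\iota$ of $F$ in a Euclidean space, and a smooth function $\chi\ge0$ vanishing exactly on a closed collar on which all these maps are the prescribed embedding. Appending the new coordinates $(1-|p|)(\chi,\chi\iota)$ makes every member an embedding, and changes nothing for $p\in S^{m-1}$. ∎

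## 6 Stabilization

### 6.1 Applying homological stability

**Lemma 6.1.1.** *Every gluing map $\gamma_W\colon Y(W_b)\to Y(W_a)$ is a homology equivalence.*

*Proof.* Passing from $\ell$ to $\ell+1$ raises the genus by one. By proposition 5.2.1, the components of $Y(M)$ are therefore indexed by $g-\ell\in\mathbb Z$. Gluing on $W$ changes the genus by a constant, by additivity of the Euler characteristic. So $\gamma_W$ is bijective on components. In a fixed component the genus tends to infinity with $\ell$, and (H) gives an isomorphism on each $H_i$ in the colimit. ∎

### 6.2 Proof of theorem 1.2.1

Theorem 1.3.1 with $k=1$ holds for $n=\infty$, by passage to the colimit. Proposition 3.1.3 and lemma 6.1.1 now give a homology equivalence
$$c\colon\operatorname{colim}_\ell Y_\ell(\emptyset)\longrightarrow\operatorname{colim}_\ell\Pi_\ell.\tag{6.1}$$

Close off $R$ just to the right of level $\ell$ with a disc, using translates of the same disc for all $\ell$. The disc is not admissible, but its collapse is still defined, and is a path from $c(R)(\ell)$ to the base point. Appending this path gives a weak equivalence
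$$\Pi_\ell\longrightarrow\Omega^\infty\mathbb{CP}^\infty_{-1}.$$
Its composite with $c$ is the collapse of the capped surface. On the component $B\Gamma_{g,1}$ of $Y_\ell(\emptyset)$, this is $\alpha_g$ by definition.

Under these equivalences, $\Pi_\ell\to\Pi_{\ell+1}$ becomes addition of a fixed loop. By periodicity its class $\tau$ is independent of $\ell$. Since $c$ commutes with increasing $\ell$, we have $[F_{g+1}]=[F_g]+\tau$.

Identify $\operatorname{colim}\Pi_\ell$ with $\Pi_1$ up to weak equivalence. On components, (6.1) is then the map
$$\mathbb Z\longrightarrow\pi_0\Omega^\infty\mathbb{CP}^\infty_{-1},\qquad g-\ell\longmapsto[F_g]-(\ell-1)\tau=[F_1]+(g-\ell)\tau.$$
It is bijective, which proves (i).

By (H), the map from $B\Gamma_{g,1}\subset Y_1(\emptyset)$ to its component of $Y(\emptyset)$ is an isomorphism on $H_i$ for $g>2i+2$. Together with (6.1) this proves (ii). The proofs of theorems 1.2.1 and 1.1.1 are complete. ∎

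## A Realization

A degreewise weak equivalence of semi-simplicial spaces induces a weak equivalence of realizations [ERW, Theorem 2.2]. We also used the following result of Segal [Se, Proposition 1.6] and McDuff–Segal [MS, Proposition 4]. A detailed treatment for semi-simplicial spaces is in [ERW].

**Lemma A.1.** *Let $u_\bullet\colon E_\bullet\to B_\bullet$ be a map of semi-simplicial spaces. Suppose that for all $q\ge1$, all $x\in B_q$ and all face maps $d_i$, the map*
$$\operatorname{hofiber}_x(u_q)\longrightarrow\operatorname{hofiber}_{d_ix}(u_{q-1})$$
*is a weak equivalence (respectively, a homology equivalence). Then so is $\operatorname{hofiber}_x(u_0)\to\operatorname{hofiber}_x\|u_\bullet\|$, for every $x\in B_0$.*

## References

[Bi] A. Bianchi, *Moduli spaces of Riemann surfaces as Hurwitz spaces*, arXiv:2112.10864.

[Bö] C.-F. Bödigheimer, *On the topology of moduli spaces of Riemann surfaces. Part I: Hilbert uniformization*, Mathematica Gottingensis (1990).

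[DP] R. Das, D. Petersen, *The Mumford conjecture (after Bianchi)*, arXiv:2402.06232.

[EGM] Y. Eliashberg, S. Galatius, N. Mishachev, *Madsen–Weiss for geometrically minded topologists*, Geom. Topol. 15 (2011), 411–472.

[ERW] J. Ebert, O. Randal-Williams, *Semisimplicial spaces*, Algebr. Geom. Topol. 19 (2019), 2099–2150.

[ES] C. J. Earle, A. Schatz, *Teichmüller theory for surfaces with boundary*, J. Differential Geom. 4 (1970), 169–185.

[Ga] S. Galatius, *Stable homology of automorphism groups of free groups*, Ann. of Math. 173 (2011), 705–768.

[GMTW] S. Galatius, I. Madsen, U. Tillmann, M. Weiss, *The homotopy type of the cobordism category*, Acta Math. 202 (2009), 195–239.

[Gr] M. Gromov, *Partial differential relations*, Springer (1986).

[GRW] S. Galatius, O. Randal-Williams, *Monoids of moduli spaces of manifolds*, Geom. Topol. 14 (2010), 1243–1302.

[Har] J. L. Harer, *Stability of the homology of the mapping class groups of orientable surfaces*, Ann. of Math. 121 (1985), 215–249.

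[Hat] A. Hatcher, *A short exposition of the Madsen–Weiss theorem*, arXiv:1103.5223.

[Iv] N. V. Ivanov, *Stabilization of the homology of Teichmüller modular groups*, Leningrad Math. J. 1 (1990), 675–691.

[McD] D. McDuff, *Configuration spaces of positive and negative particles*, Topology 14 (1975), 91–107.

[Mi] J. Milnor, *Lectures on the h-cobordism theorem*, Princeton University Press (1965).

[MS] D. McDuff, G. Segal, *Homology fibrations and the "group-completion" theorem*, Invent. Math. 31 (1976), 279–284.

[MT] I. Madsen, U. Tillmann, *The stable mapping class group and $Q(\mathbb CP^\infty_+)$*, Invent. Math. 145 (2001), 509–544.

[MW] I. Madsen, M. Weiss, *The stable moduli space of Riemann surfaces: Mumford's conjecture*, Ann. of Math. 165 (2007), 843–941; arXiv:math/0212321.

[Pe] N. Perlmutter, *Cobordism categories and parametrized Morse theory*, arXiv:1703.01047.

[Po] J. Powell, *Two theorems on the mapping class group of a surface*, Proc. Amer. Math. Soc. 68 (1978), 347–350.

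[Se] G. Segal, *Categories and cohomology theories*, Topology 13 (1974), 293–312.

[Ti] U. Tillmann, *On the homotopy of the stable mapping class group*, Invent. Math. 130 (1997), 257–275.

[Wa] N. Wahl, *Homological stability for mapping class groups of surfaces*, Handbook of Moduli, Vol. III (2013); arXiv:1006.4476.
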